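# Hypertranscendence of the kernel functions of potential theory in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bergman kernel of a finitely connected plane domain is a rational combination of finitely many functions of one point. We prove that in $\mathbb R^n$, $n\ge3$, the Green's function and the Poisson kernel admit no such description unless every smooth piece of the boundary lies in a sphere or a hyperplane. This remains true if the rational combination is replaced by any function satisfying algebraic differential equations. In particular, the Green's function of a non-spherical ellipsoid, a circular cylinder or a solid torus has no finite expression in the classical special functions. Among smoothly bounded domains, only the ball has a Green's function that is algebraic over functions of one point. In odd dimensions, only the ball has one that is differentially algebraic. In even dimensions the spherical shell has one too.

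## 1. Introduction

A formula for the Green's function of a domain solves the Dirichlet problem there for all data at once, and such formulas have been sought since the time of Green and Kelvin. In the plane there are more of them than one would expect. Bell [2, 3] proved that the Bergman kernel of any finitely connected domain is a rational combination of finitely many functions of one point. The Green's function itself can be written with abelian integrals or theta functions of such building blocks [4, 9]. In space, the familiar finite formulas belong to domains bounded by spheres and planes, while for an ellipsoid or a cylinder one has only infinite series and integrals. We shall prove that this limitation cannot be overcome.

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain with Green's function $G(x,y)$. The counterpart of the Bergman kernel is the matrix $K$ with entries $K_{ij}=\partial^2G/\partial x_i\partial y_j$. We ask when these kernels can be written, even locally, as
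$$\Phi\big(a_1(x),\dots,a_\ell(x),\,b_1(y),\dots,b_\ell(y)\big).\tag{1.1}$$
The functions $a_i$ and $b_i$ are arbitrary, and $\Phi$ may be any differentially algebraic function. Thus $\Phi$ may be built in finitely many steps from algebraic, elementary, Bessel, hypergeometric, elliptic, theta and Painlevé functions. Our main result, Theorem 5.1, is this: *if $G$ or $K$ has the form (1.1), then every smooth piece of the boundary is part of a sphere or a hyperplane.* Nothing is assumed about the rest of the boundary. It follows that if the boundary has any other smooth piece, then $G(x,\cdot)$ is hypertranscendental, that is, not differentially algebraic, for almost every pole $x$.

In §6 we treat bounded domains with smooth boundary. We prove that (1.1) holds with an algebraic combination only for the ball. If $n$ is odd or the boundary is connected, the same is true for the general form (1.1). The Poisson kernel is treated in §7. In §8 we show that the shell in even dimensions is a true exception, and we state the one case that remains undecided.

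The closest earlier results that we know are the following. Bell [2] determined the finitely connected plane domains with rational kernels. Ebenfelt, Xiao and Xu [7] determined the smoothly bounded strongly pseudoconvex domains in $\mathbb C^2$ with algebraic Bergman kernel. Ebenfelt and Khavinson [6] showed that in odd dimensions a point-to-point reflection law for harmonic functions holds only for spheres and hyperplanes, which rules out the method of images but not other formulas. Engliš [8] described the boundary singularity of the Poisson kernel in $\mathbb R^n$ and gave examples with a logarithmic term. Logarithms are allowed in (1.1), so a different obstruction is needed here.

The half-space shows where to look for it. There the normal derivative of $G$ in both variables, taken at boundary points $0$ and $v$, is a multiple of $|v|^{-n}$. For a curved boundary with second fundamental form $\mathrm{II}$, we expand this kernel about $v=0$ and keep the terms that are most singular near a complex direction with $v\cdot v=0$. Their sum is a multiple of
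$$|v|^{-n}F\big(-\mathrm{II}(v,v)/|v|\big),$$
where $F$ depends only on $n$. On a sphere, $\mathrm{II}$ vanishes in such directions. On the boundary of a plane domain there are no such directions. In every other case $F$ appears, and we prove from the spacing of the zeroes of the Airy function that $F$ satisfies no algebraic differential equation. The scaling we use is a complex form of Penrose's plane wave limit [15], and it leads to Friedlander's model for glancing rays [10]. The treatment of $F$ adapts Ostrowski's argument for Dirichlet series [14].

## 2. Finite complexity and the boundary kernel

A holomorphic function on a connected open set in $\mathbb C^k$ is *differentially algebraic* if its partial derivatives of all orders generate a field of finite transcendence degree over $\mathbb C$. Equivalently, it satisfies a nontrivial algebraic ordinary differential equation in each variable, with constant or with polynomial coefficients. This class is closed under algebraic operations, differentiation, composition and analytic continuation.

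We say that a kernel $H(x,y)$ has *finite complexity* if $H(x,y)=\Phi(a(x),b(y))$ on some nonempty open product set $U\times V$, where $a$ and $b$ are $C^\infty$ maps into $\mathbb C^\ell$ and $\Phi$ is differentially algebraic. For the matrix $K$ we require this of all entries on a common $U\times V$. By adjoining derivatives of $a$ and $b$ to the list, we see that linear combinations of derivatives of such kernels again have finite complexity. In particular, $K$ has finite complexity if $G$ does.

We say that $H$ is *algebraic over functions of one point* if, on some connected $U\times V$,
$$\sum_{k=0}^d c_k(x,y)H(x,y)^k=0,\qquad c_k(x,y)=\sum_j a_{kj}(x)b_{kj}(y),\tag{2.1}$$
where the sums are finite, the $a_{kj}$ and $b_{kj}$ are real analytic, and the $c_k$ are not all zero. This property also passes to derivatives. It implies finite complexity, because near a generic point $H$ is a simple root of its minimal equation.

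**Lemma 2.1.** *Suppose that $H$ has finite complexity on $U\times V$, and let $X$ be a smooth vector field on $V$, acting in $y$. There are integers $M,J$ and a nonzero polynomial $Q$ with constant coefficients such that*
$$Q\Big(\big(X^jH(x_i,y)\big)_{1\le i\le M,\ 0\le j\le J}\Big)=0\tag{2.2}$$
*for all $x_1,\dots,x_M\in U$ and $y\in V$.*

*Proof.* Let $\mathcal A$ be the algebra generated by the derivatives of $\Phi$, and let $d$ be its transcendence degree. The integral domain $\mathcal A^{\otimes M}[t_{lj}:1\le l\le\ell,\ 1\le j\le J]$ has transcendence degree $Md+\ell J$. Map it to functions on $U^M\times V$ by sending $\Psi$ in the $i$th factor to $\Psi(a(x_i),b(y))$, and $t_{lj}$ to $X^jb_l(y)$. By the chain rule, the $M(J+1)$ functions in (2.2) lie in the image. If $M=\ell+1$ and $J=Md$, then $M(J+1)>Md+\ell J$, so they are algebraically dependent. ∎

A *smooth piece* of the boundary $b\Omega$ is a connected, relatively open set $S\subset b\Omega$ that is a $C^\infty$ hypersurface with $\Omega$ on one side. The function $G$ is smooth off the diagonal of $(\Omega\cup S)\times(\Omega\cup S)$. With $\nu$ the inner unit normal, we define the *boundary kernel*
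$$N(x,y)=\partial_{\nu_x}\partial_{\nu_y}G(x,y),\qquad x,y\in S,\ x\ne y.$$

The singularity of $N$ at $p\in S$ is local. Indeed, let $\Omega'\subset\Omega$ be a small smoothly bounded domain that shares its boundary with $\Omega$ near $p$, and let $G'$ and $P'$ be its Green's function and Poisson kernel. Then
$$G(x,y)-G'(x,y)=\int_{b\Omega'}P'(x,z)G(z,y)\,dS(z).$$
The integrand vanishes for $z$ near $p$, so the difference is smooth up to the boundary near $(p,p)$. Hence, up to a smooth function, $N$ is the kernel of the Dirichlet-to-Neumann operator $u|_{b\Omega'}\mapsto\partial_\nu u$ of $\Omega'$.

We need the description of this operator given by Lee and Uhlmann [12, §1]. Put $m=n-1$. Let $x\in\mathbb R^m$ be geodesic normal coordinates on $S$ centered at $p$, and let $t$ be the distance from $S$. The Euclidean metric is $dt^2+\sum g_{ij}(x,t)\,dx_idx_j$, and the Laplacian is $\partial_t^2+e\,\partial_t+\Delta_t$, where $e$ is smooth. The symbol of $-\Delta_t$ is $q_2+q_1$, where $q_2=\sum g^{ij}\xi_i\xi_j$ and $q_1$ is linear in $\xi$.

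The Dirichlet-to-Neumann operator is a classical pseudodifferential operator. Its symbol is the value at $t=0$ of $\sigma\sim\sum_{j\ge0}\sigma_j(x,t,\xi)$, where $\sigma_j$ is homogeneous of degree $1-j$ in $\xi$, $\sigma_0=-\sqrt{q_2}$, and, for $j\geq1$,
$$\sum_{i+l+|\alpha|=j}\frac1{\alpha!}\,\partial_\xi^\alpha\sigma_i\,D_x^\alpha\sigma_l+\partial_t\sigma_{j-1}+e\,\sigma_{j-1}=\delta_{j1}q_1.\tag{2.3}$$
Its kernel at $(0,v)$ has an asymptotic expansion as $v\to0$, which may be differentiated term by term. The expansion consists of the Fourier transforms $(2\pi)^{-m}\int e^{-iv\cdot\xi}\sigma_j(0,0,\xi)\,d\xi$, taken on $v\ne0$, together with a formal power series in $v$ (see [16, Chapter 7, §2] or [8]).

## 3. A special function attached to the zeroes of the Airy function

The function $w=\mathrm{Ai}'/\mathrm{Ai}$ satisfies $w^2+w'=z$. As $z\to+\infty$ it has the expansion $\sum_{j\ge0}c_jz^{(1-3j)/2}$, where
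$$c_0=-1,\qquad \sum_{i+l=j}c_ic_l+\frac{4-3j}2\,c_{j-1}=0\quad(j\ge1).\tag{3.1}$$
We define
$$F(s)=\sum_{j\ge0}c_j\,\frac{\Gamma((n+j)/2)}{\Gamma((3j-1)/2)}\,s^j.$$

**Theorem 3.1.** *The series $F$ converges near $0$, and its sum is not differentially algebraic.*

*Proof.* We first convert $F$ into a series of exponentials, and then study the exponents.

*An integral formula.* Let $-\alpha_1>-\alpha_2>\cdots$ be the zeroes of $\mathrm{Ai}$, and put $\Theta(\tau)=\sum_ke^{-\alpha_k\tau}$. By a formula of Darling and Louchard [11, (80)], the function $\psi(s)=s\,\Theta(s^{2/3})$ equals $(2\sqrt\pi)^{-1}\mathbb E\,e^{-\sqrt2\,sA}$ for $s>0$. Here $A$ is the area under a Brownian excursion, which has Gaussian tails [11, (95)]. Hence $\psi$ is entire and $|\psi(s)|\le Ce^{C|s|^2}$.

The partial fraction expansion of $w$ gives
$$-w'(z)=\sum_k(z+\alpha_k)^{-2}=\int_0^\infty\tau e^{-z\tau}\Theta(\tau)\,d\tau.$$
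By Watson's lemma, the $j$th Taylor coefficient of $\psi$ is therefore $c_j/\Gamma((3j-1)/2)$. It follows that $F$ converges for small $|s|$ and that
$$F(s)=\int_0^\infty\lambda^{n/2-1}e^{-\lambda}\psi(s\sqrt\lambda)\,d\lambda.$$
Put $q=(3n+1)/2$ and substitute $\lambda=\rho\tau^3$. For large $\rho>0$ we obtain
$$\varphi(\rho):=\tfrac13\rho^{-n/2}F(\rho^{-1/2})=\int_0^\infty\tau^qe^{-\rho\tau^3}\Theta(\tau)\,d\tau.$$

*A series of exponentials.* Since $|\Theta(\tau)|\le C(\operatorname{Re}\tau)^{-3/2}$, we may rotate the path of integration in the right half-plane, and so continue $\varphi$ to $|\arg\rho|<2\pi$. For $\rho>0$ this gives
$$\varphi(e^{-i\pi}\rho)-\varphi(e^{i\pi}\rho)=\sum_k\int_{\mathcal C}\tau^qe^{\rho\tau^3-\alpha_k\tau}\,d\tau,$$
where $\mathcal C$ runs from $\infty e^{-i\pi/3}$ through $0$ to $\infty e^{i\pi/3}$.

Set $\rho=1/(3y^2)$ and $\lambda_k=\frac23\alpha_k^{3/2}$, and substitute $\tau=y\sqrt{\alpha_k}\,\zeta$ in the $k$th term. After division by $y^{q+1/2}$, the right side becomes
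$$u(y)=\sum_ke^{-\lambda_ky}u_k(y),\qquad u_k(y)=\alpha_k^{(q+1)/2}\lambda_k^{-1/2}\beta(\lambda_ky),$$
where
$$\beta(y)=y^{1/2}e^{y}\int_{\mathcal C}\zeta^qe^{y(\zeta^3-3\zeta)/2}\,d\zeta.$$
If $F$ were differentially algebraic, then $u$ would be too. Assume that it is.

Let $\mathcal B$ be the ring of germs at $+\infty$ of functions that are holomorphic, with a Gevrey-1 expansion in powers of $1/y$, in some sector $|\arg y|<\pi/2+\delta$. This ring is closed under differentiation. By Watson's uniqueness theorem, each nonzero element is asymptotic to $cy^{-a}$ for some $c\neq0$ and some integer $a\ge0$ (see [1]).

Move $\mathcal C$ to the path of steepest descent through $\zeta=1$, parameterized by $(\zeta^3-3\zeta)/2=-1-\eta^2$ with $\eta\in\mathbb R$. Then
$$\beta(y)=y^{1/2}\int_{\mathbb R}e^{-y\eta^2}h(\eta)\,d\eta,\qquad h=\zeta^q\,d\zeta/d\eta.$$
The algebraic function $h$ is holomorphic off the rays $\pm i[1,\infty)$, and $h(0)\ne0$. Hence $\beta\in\mathcal B$ and $\beta(\infty)\neq0$. The same holds for each $u_k$.

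*Ostrowski's argument.* Consider formal series $\sum_\Lambda e^{-\Lambda y}b_\Lambda$ with $b_\Lambda\in\mathcal B$, where $\Lambda$ runs over the discrete semigroup generated by $0$ and the $\lambda_k$. They form a differential ring. Let $\hat u$ denote $u$ regarded as such a series.

Each derivative of $\beta$ is bounded for $y\geq1$, and $\lambda_k\sim\pi k$. Hence a differential polynomial in $u$ differs by $O(e^{-Ty})$ from the sum of the terms with $\Lambda<T$ in the corresponding formal series. A nonzero element of $\mathcal B$ cannot decay exponentially, so $\hat u$ satisfies every equation that $u$ satisfies.

Choose a nonzero $Q\in\mathbb C[Y_0,\dots,Y_r]$ of least degree $D$ such that $Q[\hat u]:=Q(\hat u,\dots,\hat u^{(r)})=0$. By minimality, the series $S_i=(\partial Q/\partial Y_i)[\hat u]$ are not all zero. Let $\Lambda$ be the least exponent that occurs in any of them, and let $s_i\in\mathcal B$ be the coefficient of $e^{-\Lambda y}$ in $S_i$. For a suitable $a$ we have $s_i=\theta_iy^{-a}+O(y^{-a-1})$, where the constants $\theta_i$ are not all zero.

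Split $\hat u=\hat u_{<k}+\hat u_{\ge k}$ at the $k$th term. Taylor's formula gives
$$Q[\hat u_{<k}]=-\sum_iS_i\,\hat u_{\ge k}^{(i)}+(\text{terms with exponents}\ge2\lambda_k).$$
If $\lambda_k>\Lambda$, the coefficient of $e^{-(\Lambda+\lambda_k)y}$ on the right is
$$-\sum_is_i\Big(\frac d{dy}-\lambda_k\Big)^iu_k=-u_k(\infty)\sum_i\theta_i(-\lambda_k)^i\,y^{-a}+O(y^{-a-1}).$$
This is nonzero for all large $k$, so the same exponent must occur on the left. Thus, for all large $k$,
$$\Lambda+\lambda_k=\lambda_{j_1}+\dots+\lambda_{j_d},\qquad d\le D,\quad j_1,\dots,j_d<k.\tag{3.2}$$

The classical expansion of the Airy zeroes [13, §9.9(iv)] gives
$$\lambda_k=\pi(k-\tfrac14)+\varepsilon_k,\qquad \varepsilon_k=\frac{5}{72\pi(k-\frac14)}+O(k^{-3}).$$
For large $k$, the $\varepsilon_k$ are therefore positive and strictly decreasing. Pass to a subsequence of $k$ along which $d$ is fixed and each $j_i$ either is constant or tends to infinity. At least one $j_i$ tends to infinity. Let $\sum'$ denote the sum over those that do.

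By (3.2), the number $\varepsilon_k-\sum'\varepsilon_{j_i}$ lies in a fixed coset of $\pi\mathbb Z$. It tends to zero, so it is eventually zero. This is impossible, since $j_i<k$ gives $\varepsilon_{j_i}>\varepsilon_k>0$. ∎

## 4. Complexity of the boundary kernel

A point of $S$ is *umbilic* if $\mathrm{II}$ is a multiple of the metric there. We now show that $F$ is contained in the singularity of $N$ at every other point.

**Lemma 4.1.** *Suppose that $p\in S$ is not umbilic. Let $X$ be a smooth real vector field on $S$ with $X(p)\neq0$, and let $f=\chi N(p,\cdot)$, where $\chi$ is smooth and $\chi(p)\ne0$. If a polynomial in $f,Xf,\dots,X^Jf$ with coefficients smooth near $p$ vanishes on a punctured neighborhood of $p$, then all of its coefficients vanish to infinite order at $p$.*

*Proof.* Extend the inner product and $\mathrm{II}$ complex bilinearly to $T_pS\otimes\mathbb C=\mathbb C^m$. There is a vector $e_1$ with
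$$e_1\cdot e_1=0,\qquad \kappa:=\mathrm{II}(e_1,e_1)\ne0,\qquad e_1\cdot X(p)\ne0.$$
Indeed, a quadratic form that vanishes on the null cone is a multiple of the metric. If $m\ge3$, the cone is irreducible and spans $\mathbb C^m$, so a generic null vector will do. If $m=2$, no nonzero real vector is orthogonal to a nonzero null vector.

Complete $e_1$ to a basis in which $|x|^2=2x_1x_2+x_3^2+\dots+x_m^2$. From now on, $x_i$ and $v_i$ denote coordinates in this basis, and $\xi_i$ denotes the dual coordinates. Formula (2.3) is unchanged by this linear substitution. Note that $x_2=x\cdot e_1$.

*Weights.* Give $x_1$ weight $1$, give $x_2$ weight $3$, and give $t$ and the remaining $x_i$ weight $2$. Give $v_i$ and $dx_i$ the weight of $x_i$, and give $\xi_i$ and $\partial/\partial x_i$ the opposite weight. Then $|v|^2$ and $|\xi|^2$ are homogeneous of weights $4$ and $-4$.

Because $m\ge2$, these quadratic forms are not squares. Consequently the rings of functions
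$$\mathcal S_\xi=\mathbb C[\xi,|\xi|^{\pm1}],\qquad \mathcal S_v=\mathbb C[v,|v|^{\pm1},\log|v|]$$
are graded both by ordinary degree and by weight. Here $|\xi|$ has weight $-2$, $|v|$ has weight $2$, and the logarithm has degree and weight $0$. Differentiation respects both gradings. A formal series *has weight $\ge\omega$* if all of its terms do.

*The metric.* Consider the Taylor series of $\sum g_{ij}\,dx_idx_j$. The only monomials of weight $\le4$ that involve $x$ or $t$ are
$$x_1dx_1^2,\qquad x_1dx_1dx_j,\qquad x_jdx_1^2\quad(j\ge3),\qquad x_1^2dx_1^2,\qquad t\,dx_1^2.$$
The first three are absent in normal coordinates. The fourth is absent by the Gauss lemma $\sum g_{ij}(x,0)x_ix_j=|x|^2$, in which we put $x_2=\dots=x_m=0$. The coefficient of the last is $-2\kappa$. Hence the metric is $|dx|^2-2\kappa t\,dx_1^2$ plus terms of weight $>4$. Inverting, we find
$$q_2=|\xi|^2+\mu t+(\text{weight}>-4),\qquad \mu=2\kappa\xi_2^2.$$
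Also, $q_1$ has weight $\ge-3$ and $e$ has weight $\ge0$.

*The symbol.* We claim that the Taylor series of $\sigma_j$ in $(x,t)$ has coefficients in $\mathcal S_\xi$, that it has weight $\ge-2$, and that its part of weight $-2$ is
$$\sigma_j^0=c_j\,\mu^j\,(|\xi|^2+\mu t)^{(1-3j)/2}.\tag{4.1}$$
For $j=0$ this follows from the binomial series, which also shows that $1/\sigma_0$ has weight $\ge2$.

Suppose that the claim holds for indices below $j$. The terms of (2.3) that contain $\sigma_j$ add up to $2\sigma_0\sigma_j$. All the other terms have weight $\ge-4$, because $\partial_\xi^\alpha$ and $D_x^\alpha$ shift weights by opposite amounts. Hence $\sigma_j$ has weight $\geq-2$.

Now take the part of weight $-4$ in (2.3). The terms containing $e$ and $q_1$ do not contribute. Neither do those with $\alpha\ne0$, since the $\sigma_l^0$ with $l<j$ are independent of $x$. What remains is
$$\sum_{i+l=j}\sigma_i^0\sigma_l^0+\partial_t\sigma_{j-1}^0=0,$$
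and (4.1) follows from (3.1).

*The kernel.* On $v\ne0$, and modulo polynomials, the Fourier transform of $\xi^\alpha|\xi|^{-l}$ is $(i\partial_v)^\alpha E_l$, where
$$E_l=2^{-l}\pi^{-m/2}\frac{\Gamma((m-l)/2)}{\Gamma(l/2)}\,|v|^{l-m}.$$
When $l-m$ is an even integer $\ge0$, we take instead the finite part in $l$, which is a multiple of $|v|^{l-m}\log|v|$ plus a polynomial. Thus, modulo polynomials, the transform lowers weights by $2m$. Polynomials in $v$ have weight $\ge0$. It follows that the expansion of $f$ is a series of elements of $\mathcal S_v$ of increasing degree, and that it has weight $\ge-2-2m=-2n$.

Put $\rho=|v|^2$. On functions of $\rho$ we have $\partial/\partial v_2=2v_1\,d/d\rho$. The transform of $\xi_2^{2j}|\xi|^{1-3j}$ is therefore
$$(-4v_1^2)^j\,2^{1-3j}\pi^{-m/2}\,\frac{\Gamma((n+j)/2)}{\Gamma((3j-1)/2)}\,\rho^{-(n+j)/2}.$$
In the logarithmic case this follows by continuity in $l$, since $\partial^{2j}/\partial v_2^{2j}$ annihilates the residue of $E_l$ at $l=3j-1$. Multiply by $c_j(2\kappa)^j$ and sum over $j$. We find that the part of $f$ of weight $-2n$ is a nonzero constant multiple of
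$$f^0=\rho^{-n/2}F\big(-\kappa v_1^2\rho^{-1/2}\big).\tag{4.2}$$

*The differential equation.* Since $e_1\cdot X(p)\ne0$, the field $X$ is a nonzero multiple of $\partial/\partial v_2$, which has weight $-3$, plus terms of higher weight. Hence $X^if$ has weight $\ge-2n-3i$, and its part of that weight is a nonzero multiple of $\partial^if^0/\partial v_2^i$.

Suppose that some coefficient in the given relation has a nonzero Taylor series. Substitute the expansions into the relation, and assign to the variable $X^if$ the weight $-2n-3i$. The terms of least total weight give
$$\sum_\beta A_\beta(v)\prod_{i=0}^J\big(\partial^if^0/\partial v_2^i\big)^{\beta_i}=0,$$
where the $A_\beta$ are polynomials in $v$, not all zero.

The series (4.2) converges for small real $v\ne0$. So this is an identity between analytic functions, and it persists for nearby complex $v$. Fix generic values of $v_1,v_3,\dots,v_m$. Then $\rho$ is a nonconstant affine function of $v_2$, and the identity is a nontrivial algebraic differential equation for $\rho^{-n/2}F(c\rho^{-1/2})$ with $c\neq0$. This contradicts Theorem 3.1. ∎

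**Theorem 4.2.** *Let $S_0\subset S$ be a nonempty open set without umbilic points, and let $X$ be a smooth real vector field on $S_0$ without zeroes. Let $H(x,y)=\chi(x,y)N(x,y)$, where $\chi$ is smooth and nowhere zero on $S_0\times S_0$. If (2.2) holds for all $x_1,\dots,x_M,y\in S_0$ with $y\notin\{x_1,\dots,x_M\}$, then $Q=0$.*

*Proof.* We use induction on $M$, the case $M=0$ being trivial. Regard $Q$ as a polynomial in the variables $X^jH(x_M,y)$, with coefficients $Q_\beta$ that are polynomials in the other variables. Fix $x_1,\dots,x_{M-1}$, and let $x_M$ be any other point of $S_0$. As functions of $y$, the coefficients are smooth near $x_M$. By Lemma 4.1 they vanish at $y=x_M$. Since $x_M$ was arbitrary, each $Q_\beta$ satisfies the hypothesis with $M-1$ in place of $M$, and so is zero. ∎

## 5. The Green's function

**Theorem 5.1.** *Let $\Omega$ be a domain in $\mathbb R^n$, $n\ge3$. If $G$ or $K$ has finite complexity, then every smooth piece of $b\Omega$ is contained in a sphere or a hyperplane.*

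*Proof.* In either case $K$ has finite complexity. A connected hypersurface of dimension at least two whose points are all umbilic lies in a sphere or a hyperplane. So suppose that a point $p$ of a smooth piece $S$ is not umbilic. Choose coordinates in which the $n$th axis points along the inner normal at $p$, and put $H=K_{nn}$.

Fix $x_0\in\Omega$, let $g=G(x_0,\cdot)$, and define
$$X=\frac{\partial g}{\partial y_n}\frac{\partial}{\partial y_1}-\frac{\partial g}{\partial y_1}\frac{\partial}{\partial y_n}.$$
This field is real analytic on $\Omega\setminus\{x_0\}$ and smooth up to $S$. Since $Xg=0$, and since $\nabla g$ is a nonzero normal vector on $S$ by the Hopf lemma, $X$ is tangent to $S$ and $X(p)\ne0$.

Lemma 2.1 gives a relation (2.2) with $Q\ne0$ on an open set. By analyticity it holds on the connected set of all $(x_1,\dots,x_M,y)\in\Omega^{M+1}$ with $y\notin\{x_0,\dots,x_M\}$. By continuity it also holds when the points lie in $S$. On $S\times S$ we have $H(x,y)=\nu_n(x)\nu_n(y)N(x,y)$, and $\nu_n\neq0$ near $p$. This contradicts Theorem 4.2. ∎

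**Corollary 5.2.** *If some smooth piece of $b\Omega$ lies in no sphere and no hyperplane, then for almost every $x\in\Omega$ the function $G(x,\cdot)$ is not differentially algebraic.*

*Proof.* Let $W_{i,r}(x,y)$ be the Wronskian, with respect to $y_i$, of the monomials of degree $\le r$ in $G,\partial_{y_i}G,\dots,\partial_{y_i}^rG$. It is a nonzero differential polynomial evaluated on $G$.

If for each $i$ some $W_{i,r}$ vanished identically, then $G$, being symmetric, would be differentially algebraic. This is excluded by Theorem 5.1. So there is an $i$ for which no $W_{i,r}$ vanishes identically. For each $r$, the set of $x$ with $W_{i,r}(x,\cdot)\equiv0$ has measure zero. For $x$ outside all these sets, $G(x,\cdot)$ satisfies no algebraic differential equation in $y_i$. ∎

Exceptional poles do occur. If $h$ is a harmonic polynomial and $\varepsilon$ is small, then $|y|^{2-n}-1+\varepsilon h(y)$ is a multiple of the Green's function, with pole at $0$, of a perturbed ball.

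## 6. Characterization of the ball

**Theorem 6.1.** *Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain with $C^\infty$ boundary.*

*(a) $G$ is algebraic over functions of one point if and only if $\Omega$ is a ball.*

*(b) If $n$ is odd or $b\Omega$ is connected, then $G$ has finite complexity if and only if $\Omega$ is a ball.*

*Both statements also hold with $K$ in place of $G$.*

For part (a) we need a lemma. Its use of separate rationality follows an idea of Webster [17]. We write $z^2=z\cdot z$ for $z\in\mathbb C^n$, and we let $\Sigma=\{(x,y)\in\mathbb C^n\times\mathbb C^n:(y-x)^2=0\}$.

**Lemma 6.2.** *Let $(x^0,y^0)\in\Sigma$ with $x^0\ne y^0$. Suppose that $f_1,\dots,f_r$ are holomorphic near $y^0$ and linearly independent over $\mathbb C(y)$. Let $B_j(x,y)$ be polynomials in $y$ with coefficients holomorphic near $x^0$. If $\sum B_jf_j=0$ on $\Sigma$ near $(x^0,y^0)$, then each $B_j$ vanishes on $\Sigma$ near that point.*

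*Proof.* Let $\mathcal L$ be the field of quotients of the germs on $\Sigma$ of such polynomials. If the lemma fails, there is a shortest nontrivial relation $\sum R_jf_j=0$ over $\mathcal L$, and we may assume that one $R_j$ equals $1$.

The vector fields $(y_i-x_i)\partial_{x_k}-(y_k-x_k)\partial_{x_i}$ are tangent to $\Sigma$, preserve $\mathcal L$, and annihilate the $f_j$. Applying one of them gives a shorter relation, so they annihilate every $R_j$. These fields span the tangent spaces to the fibers $y=\text{const}$ of $\Sigma$. Hence, after moving the base point slightly to avoid the zeroes of the denominators, we see that $R_j$ is a holomorphic function of $y$ alone.

Choose linearly independent null vectors $\omega_1,\dots,\omega_n$ close to $y^0-x^0$. For $y$ near $y^0$, the line $y+\mathbb C\omega_i$ lies in the fiber of $\Sigma$ over $x=y-\omega_i$, and $R_j$ is rational on that fiber. Thus $R_j$ is separately rational in the coordinates given by the $\omega_i$. It is therefore rational [5, p. 201], which contradicts the independence of the $f_j$. ∎

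*Proof of Theorem 6.1.* The Green's function of a ball is algebraic. For the converse statements it suffices to consider $K$. By Theorem 5.1, every component of $b\Omega$ is a sphere. If there is only one, then $\Omega$ is a ball. Assume that there are at least two, and put $H=K_{11}$.

The inversions in these spheres generate an infinite group $W$ of Möbius transformations. The images $\gamma\Omega$, $\gamma\in W$, are disjoint, and $\mathcal D=\mathbb R^n\cap\bigcup_\gamma\gamma\overline\Omega$ is open and connected. Kelvin's reflection principle extends $G$ real analytically to $\{(x,y)\in\Omega\times\mathcal D:y\notin Wx\}$ by the rule
$$G(x,\gamma y)=\pm|\gamma'(y)|^{(2-n)/2}G(x,y).$$
At most one point of $\Omega$ has $\infty$ in its orbit, and we avoid that point.

Near $y=\gamma x$, the function $G$ is $C_\gamma(x)|y-\gamma x|^{2-n}$ plus an analytic function, with $C_\gamma(x)\ne0$. So $H$ is an analytic function plus
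$$h_\gamma(x,y)=R_\gamma(x,y)\,|y-\gamma x|^{-n-2},$$
where $R_\gamma$ is a polynomial in $y$. On the complex cone $(y-\gamma x)^2=0$, this polynomial is a nonzero multiple of the product of $(y-\gamma x)_1$ and $(y-\gamma x)\cdot\partial\gamma/\partial x_1$. The cone is irreducible and lies in no hyperplane, so $R_\gamma$ does not vanish identically on it.

*Part (b), $n$ odd.* Apply Lemma 2.1 with $X=\partial/\partial y_1$, and fix distinct points $x_1,\dots,x_M\in U$. Let $f(y)$ be the vector $(X^jH(x_i,y))_{i,j}$. Then $Q(f)=0$ on $\mathcal D$ away from the orbits of the $x_i$. For $s=(i,\gamma)$, let $e_s(y)$ be the vector whose $i$th block is $(-2X^jh_\gamma(x_i,y))_j$ and whose other blocks are zero. We claim that
$$Q\Big(f+\sum_{s\in T}e_s\Big)=0\tag{6.1}$$
for every finite set $T$ of such pairs.

Suppose that (6.1) holds for $T$, and let $s=(i,\gamma)\notin T$. Near $z=\gamma x_i$, the left side has the form $A+B|y-z|$, with $A$ and $B$ meromorphic at $z$. Since $|y-z|$ is not meromorphic, $A=B=0$. The identity therefore survives a change of sign of $|y-z|$. Because $n$ is odd, this change adds $e_s$ to the argument of $Q$. The new identity extends by analyticity, and the claim follows by induction.

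Let $D=\deg Q$, and let $\widetilde Q$ be the symmetric multilinear form associated to the top degree part of $Q$. Take the alternating sum of (6.1) over all subsets of a set of $D$ pairs. This gives $\widetilde Q(e_{s_1},\dots,e_{s_D})=0$ whenever $s_1,\dots,s_D$ are distinct.

For fixed $i$, any $J+1$ of the functions $h_\gamma(x_i,\cdot)$ have distinct branch points on a generic complex line parallel to the $y_1$ axis. Their Wronskian is therefore not identically zero. Since $W$ is infinite, we can choose $D$ disjoint finite sets of pairs and a point $y$ such that the vectors $e_s(y)$ from each set span $\mathbb C^{M(J+1)}$. Hence $\widetilde Q=0$, a contradiction.

*Part (a).* Suppose that $H$ satisfies (2.1). We may assume that for each $k$ the functions $a_{kj}$ are linearly independent. Regard (2.1) as a homogeneous linear system for the unknowns $b_{kj}$, with one equation for each $x\in U$. Its coefficients lie in the algebra generated by the functions $H(x,\cdot)$, $x\in U$, and it has a nonzero solution in a larger integral domain. So it has a nonzero solution in that algebra.

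We may thus assume that the $b_{kj}$ are polynomials in finitely many functions $H(z_l,\cdot)$. They are then analytic on $\mathcal D\setminus\bigcup_lWz_l$. Shrink $U$ so that it misses the points $z_l$. The relation (2.1) now continues to a neighborhood of every point $(x,\gamma x)$ with $x\in U$, off the singular set of $H$.

Let $c$ be the highest nonzero coefficient in (2.1). Since $H$ tends to infinity at generic points of the complex hypersurface $(y-\gamma x)^2=0$, the function $c$ vanishes on that hypersurface near $(x,\gamma x)$.

From among the $b_{kj}$, choose a basis $f_1,\dots,f_r$ for their span over $\mathbb C(y)$. Clearing denominators, we write
$$\pi(y)\,c(x,y)=\sum_jB_j(x,y)f_j(y),$$
where $\pi\ne0$ is a polynomial, and the $B_j$ are polynomials in $y$ with coefficients analytic on $U$. Apply Lemma 6.2, using $\gamma x$ as the first variable. It shows that, for every $x\in U$ and every $\gamma\in W$, the polynomial $B_j(x,\cdot)$ vanishes on the cone with vertex $\gamma x$. There are infinitely many such cones, so $B_j=0$. Hence $c=0$, a contradiction. ∎

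## 7. Complexity of the Poisson kernel

The Poisson kernel on a smooth piece $S$ is $P(x,y)=\partial_{\nu_y}G(x,y)$, where $x\in\Omega$ and $y\in S$.

**Theorem 7.1.** *Let $n\ge3$. If $P$ has finite complexity on $U\times V$, where $U\subset\Omega$ is open and $V$ is a smooth piece of $b\Omega$, then $V$ is contained in a sphere or a hyperplane.*

*Proof.* Suppose that $p\in V$ is not umbilic, and choose coordinates as in §5. Let $S_0\subset V$ be a neighborhood of $p$ that has no umbilic points, on which $\nu_n\ne0$, and which carries a vector field $X$ without zeroes. Apply Lemma 2.1 to $H=\partial P/\partial x_n$ on $U\times S_0$. For fixed $y$, the relation (2.2) is analytic in $x_1,\dots,x_M$, so it holds on $\Omega^M\times S_0$. Now let the $x_i$ tend to points of $S_0$ other than $y$. There $H(x,y)=\nu_n(x)N(x,y)$, and Theorem 4.2 gives a contradiction. ∎

## 8. A formula for the shell

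The hypothesis in Theorem 6.1(b) cannot be dropped. Let $n=2k+2$ be even, and let $\Omega=\{e^{-L}<|x|<1\}$. Put $s=\log|x|$ and $s'=\log|y|$, and let $\theta$ be the angle between $x$ and $y$. The method of images shows that $G$ is a constant multiple of
$$(|x||y|)^{-k}\big[E_k(s-s',\theta)-E_k(s+s',\theta)\big],\tag{8.1}$$
where
$$E_k(s,\theta)=\sum_{j\in\mathbb Z}\big(2\cosh(s+2jL)-2\cos\theta\big)^{-k}.$$

The function $E_1$ is elliptic in $s$, with periods $2L$ and $2\pi i$. Comparing residues gives
$$E_1(s,\theta)=\frac{\zeta(s-i\theta)-\zeta(s+i\theta)}{2i\sin\theta}+C(\theta),$$
where $\zeta$ is the Weierstrass zeta function. Moreover, $E_{k+1}=-(2k\sin\theta)^{-1}\partial_\theta E_k$. The terms that come from $C(\theta)$ cancel in (8.1), so $G$ is differentially algebraic. By Möbius invariance, the same is true of the region between any two disjoint spheres in even dimensions.

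Among smoothly bounded domains, this leaves undecided only the case in which $n$ is even and the boundary consists of three or more spheres. By Theorem 6.1(a), the Green's function of such a domain is not algebraic over functions of one point. We do not know whether it can have finite complexity.
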